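\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,mathrsfs,mathtools}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\Ascr{\mathscr{A}}
\newcommand\Cscr{\mathscr{C}}
\newcommand\Jscr{\mathscr{J}}
\newcommand\Oscr{\mathscr{O}}
\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\renewcommand\imath{\mathfrak{i}}
\newcommand\wh{\widehat}
\newcommand\di{\partial}
\newcommand\dibar{\overline\partial}
\newcommand\dist{\mathrm{dist}}
\newcommand\Id{\mathrm{Id}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The Oka principle on families of open Riemann surfaces]
{A short proof of the Oka principle on \\ families of open Riemann surfaces}
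\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Forstneri\v c's Oka principle with approximation for
continuous or smooth families of maps from a surface with a varying complex
structure to an Oka manifold. A compact part of the family is mapped to a
Euclidean space by fibrewise holomorphic functions, and the classical Oka
principle is applied there. The key step uses a partition of unity on the
parameter space as a set of holomorphic coordinates. The proof applies to
every locally compact, $\sigma$-compact Hausdorff parameter space, and it
needs no relation between the orders of smoothness in the parameter and in
the space variable.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and the main result}\label{sec:intro}

The aim of this paper is to simplify the proof of Forstneri\v c's Oka
principle for maps from families of open Riemann surfaces
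\cite[Theorem 1.6]{F}. We prove the whole theorem, including its relative and
smooth parts, from classical facts about a single complex structure. These
are stated in Section \ref{sec:prelim}. No result of \cite{F} and no
parametric Oka principle is used.

A complex manifold $Y$ is {\em Oka} if holomorphic maps to $Y$ from
neighbourhoods of compact convex sets in $\C^n$, $n\ge1$, are uniform limits
on these sets of entire maps $\C^n\to Y$. For such $Y$, the problem of
finding or approximating a holomorphic map from a Stein manifold to $Y$ has
only topological obstructions; see \cite{F2006} and \cite[Chapter 5]{Fbook}.
The theorem under discussion allows the complex structure of a
one-dimensional source to vary.

Here is the setting. Let $l,k\in\Z_+=\{0,1,\ldots\}$ and $0<\alpha<1$.
Throughout, $X$ is a smooth, connected, orientable open surface, $B$ is a
parameter space, $\pi:B\times X\to B$ is the projection, and $I=[0,1]$. For a
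set $U\subset B\times X$ and a map $f$ on $U$ we write
$U_b=\{x:(b,x)\in U\}$ and $f_b=f(b,\cdot)$. A function on an open set is
{\em of class $\Cscr^{l,s}$}, where $s=0$ or $s=(k,\alpha)$, if every point
has a neighbourhood $B_0\times\Delta$, with $\Delta$ a closed coordinate
disc, such that $b\mapsto f_b|_\Delta$ is a $\Cscr^l$ map from $B_0$ to the
Banach space $\Cscr^s(\Delta)$. In particular, $\Cscr^{0,0}$ means
continuous. In local coordinates, this definition applies to maps to
manifolds and to families $\Jscr=\{J_b\}_{b\in B}$ of complex structures on
$X$. We call $f$ {\em $\Jscr$-holomorphic} if each $f_b$ is
$J_b$-holomorphic.

A compact subset of $X$, possibly empty, is {\em Runge} if no component of
its complement is relatively compact. A closed set $K\subset B\times X$ is
{\em Runge} if $\pi|_K$ is proper and all fibres $K_b$ are Runge. Fine
approximation on $K$ means that a separate precision may be prescribed on
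each member of a locally finite family of compact subsets of $K$.

\begin{theorem}\label{th:Oka}
Suppose that we are given the following data.
\begin{enumerate}[\rm (a)]
\item A locally compact, $\sigma$-compact Hausdorff space $B$, which is a
$\Cscr^l$ manifold if $l>0$.
\item A family $\Jscr=\{J_b\}_{b\in B}$ of complex structures on $X$ of class
$\Cscr^{l,(k,\alpha)}$.
\item A Runge set $K\subset B\times X$, a closed set $Q\subset B$, and an
open set $U\supset K\cup(Q\times X)$ in $B\times X$. Any of them may be empty.
\item An Oka manifold $Y$ and a metric $\dist_Y$ defining its topology.
\item A continuous map $f:B\times X\to Y$ whose restriction to $U$ is
$\Jscr$-holomorphic and of class $\Cscr^{l,0}$.
\end{enumerate}
Then $f|_U$ is of class $\Cscr^{l,(k+1,\alpha)}$. Moreover, for every
continuous $\epsilon:B\to(0,+\infty)$ there exist an open set $U'$ with
$K\subset U'\subset U$ and a homotopy $f_t:B\times X\to Y$ such that the
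following hold for all $t\in I$.
\begin{enumerate}[\rm (i)]
\item $f_0=f$.
\item $f_t$ is $\Jscr$-holomorphic and of class $\Cscr^{l,(k+1,\alpha)}$ on
$U'$.
\item $\dist_Y(f_t(b,x),f(b,x))<\epsilon(b)$ for $(b,x)\in K$, and $f_t$ lies
in a neighbourhood of $f$, prescribed in advance, in the fine
$\Cscr^{l,(k+1,\alpha)}$ topology on $K$.
\item $f_1$ is $\Jscr$-holomorphic and of class $\Cscr^{l,(k+1,\alpha)}$ on
$B\times X$.
\item $f_t=f$ on $Q\times X$.
\end{enumerate}
\end{theorem}

The case $l=k=0$ gives the first part of \cite[Theorem 1.6]{F}, and the case
$l>0$ gives the second part. Three hypotheses of that theorem have been
dropped: that $B$ be locally a Euclidean neighbourhood retract (such spaces
are locally compact), that $l\le k+1$, and that $Q$ be a submanifold when
$l>0$. An extension to more general parameter spaces was anticipated in
\cite[Section 1]{F}, where it was expected to require a gluing theory on
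Levi-flat laminations.

The proof in \cite{F} begins by making the complex structure constant,
locally in $b$ and on a relatively compact domain in $X$. This is done by
quasiconformal maps, constructed from the Cauchy and Beurling transforms of
an open Riemann surface. Next, a piece of $B$ is embedded in
$\R^n\subset\C^n$, and $f$ is approximated by maps holomorphic in $(b,x)$.
This uses integral representations, approximation on totally real sets, and
the theorems of Siu \cite{Siu} and Poletsky \cite{Poletsky} on Stein
neighbourhoods. The resulting local solutions are assembled by three nested
inductions. Forstneri\v c and Sigur{\dh}ard\'ottir \cite{FS} follow the same
scheme for tame families of Stein manifolds.

We leave the complex structures as they are and work with the algebra $\Ascr$
of $\Jscr$-holomorphic functions on $B\times\Omega$, where $\Omega\Subset X$.
The main point is that, near a compact Runge set, every $\Jscr$-holomorphic
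map $f$ to a complex manifold factors {\em exactly} as
\[
	f=g\circ u,
\]
where $u$ is a $\Jscr$-holomorphic map to an open set $O\subset\C^m$ and
$g:O\to Y$ is one holomorphic map. Locally in $b$, Siu's theorem gives such
factorisations $f=g_j\circ u_j$. They cannot be averaged by a partition of
unity $\{\chi_j\}$ on $B$. However, the functions $\chi_j$ are
$\Jscr$-holomorphic, so they can serve as additional coordinates, and then
the conditions ``$\chi_j=0$ or $f=g_j\circ u_j$'' define a complex
subvariety. Siu's theorem, applied to this subvariety, gives the global
factorisation. It remains to approximate $u$ by functions in $\Ascr$ and to
apply the classical Oka principle to an extension of $g$. This removes the
quasiconformal maps, the approximation in the parameter variable, Poletsky's
theorem, and two of the three inductions.

Several of the ideas have a long history. Adding functions as new coordinates
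goes back to Oka \cite{Oka}, and Lemma \ref{lem:hull} is the lemma of Arens
and Calder\'on \cite{AC} for the algebra $\Ascr$. It is the standard means of
transferring Oka principles to maximal ideal spaces of Banach algebras; see
Taylor \cite{Taylor} and, for related results, Bradd and Higson \cite{BH} and
Brudnyi \cite{Br1,Br2}. Linearising a map by embedding a Stein neighbourhood
of its graph is also standard, and it is used in \cite{F}, as are cutoff
functions in the time variable of a homotopy. Sources for the linear
arguments are given in Section \ref{sec:Runge}. What appears to be new is the
proof of Proposition \ref{prop:Stein} and the resulting reduction.

After the preliminaries in Section \ref{sec:prelim}, we treat functions in
Section \ref{sec:Runge}, obtain the factorisation in Section \ref{sec:Stein},
and prove Theorem \ref{th:Oka} in Section \ref{sec:Oka}.

\section{Classical results and notation}\label{sec:prelim}

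We shall use the following results. Stein manifolds need not be connected.

\begin{enumerate}[\rm (A)]
\item A complex structure of class $\Cscr^{(k,\alpha)}$ on a surface has
holomorphic charts which are $\Cscr^{(k+1,\alpha)}$ diffeomorphisms. In $\C$,
the equation $\di u/\di\bar z=\omega$ with $\omega\in\Cscr^{(k,\alpha)}$ has
local solutions in $\Cscr^{(k+1,\alpha)}$. See
\cite[Theorems 5.3.4 and 4.7.2]{AIM}.

\item An open Riemann surface is Stein, and its compact Runge sets are its
compact holomorphically convex sets. A function holomorphic near such a set
is a uniform limit on it of global holomorphic functions \cite{BS}. Compact
Runge sets are closed under finite intersections, they exhaust the surface,
and each has a basis of compact Runge neighbourhoods.

\item On a Stein manifold $W$ we have $H^1(W,\Oscr)=0$, and finitely many
holomorphic functions without common zeros generate the unit ideal. There is
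a proper holomorphic embedding of $W$ in some $\C^m$, and its image is a
holomorphic retract of an open set; see \cite{H}, \cite{DG}, and
\cite[Theorem 3.3.3]{Fbook}. A compact polynomially convex set in $\C^n$ has
a basis of open Stein neighbourhoods and a basis of compact polynomially
convex neighbourhoods, both given by polynomial polyhedra.

\item (Siu \cite{Siu}.) If a locally closed complex subvariety of a complex
manifold is a Stein space, then it has an open Stein neighbourhood.

\item (The basic Oka principle; see \cite{F2006} and
\cite[Theorem 5.4.4]{Fbook}.) Let $G_0:V\to Y$ be a continuous map from a
Stein manifold to an Oka manifold which is holomorphic near a compact
$\Oscr(V)$-convex set $C$. Then there is a homotopy $G_t:V\to Y$ $(t\in I)$,
as close to $G_0$ as we wish uniformly on $I\times C$, such that $G_1$ is
holomorphic.
\end{enumerate}

From now on, $B$ and $\Jscr$ are as in Theorem \ref{th:Oka}. We regard the
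complex manifold $Y$ as a closed smooth submanifold of some $\R^d$, and we
let $r$ be the nearest point retraction from a tubular neighbourhood onto
$Y$. Then $|r(y)-y'|\le 2|y-y'|$ whenever $y'\in Y$.

For an open set $U\subset B\times X$, let $\Oscr^l(U,Y)$ be the space of
$\Jscr$-holomorphic maps $U\to Y$ of class $\Cscr^{l,0}$. For a closed set
$K$, writing $f\in\Oscr^l(K,Y)$ means that this holds on an open
neighbourhood of $K$. The $\Cscr^{l,s}$ topology on $U$ is that of locally
uniform convergence of the maps $b\mapsto f_b|_\Delta\in\Cscr^s(\Delta)$ and
their derivatives up to order $l$. Products, and composition on the left with
a smooth map, preserve the class $\Cscr^{l,s}$ and are continuous in this
topology.

Let $|u|_l$ be the pointwise maximum of the moduli of the derivatives of $u$
in $b$ of orders $0,\ldots,l$, and put $\|u\|_K=\sup_K|u|_l$. If $l>0$, the
derivatives are taken in a fixed locally finite atlas on $B$ whose charts are
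relatively compact in larger charts. For a homotopy, $\|\cdot\|_{I\times K}$
is defined in the same way with $(t,b)$ as the parameter.

Cutoff functions and partitions of unity on $B$ are understood to be
$[0,1]$-valued, compactly supported, and of class $\Cscr^l$. They are
$\Jscr$-holomorphic as functions on $B\times X$. We often use the following
consequence of properness: if $K$ is Runge, then an open set containing
$\{b\}\times K_b$ contains $K\cap\pi^{-1}(B_0)$ for some neighbourhood $B_0$
of $b$.

\section{The Cauchy--Riemann equation and Runge approximation}
\label{sec:Runge}

In this section we derive what we need about functions from one solution
operator for the $\dibar$-equation. The Neumann series in its construction is
the device of Ahlfors and Bers \cite{AB}, also used in \cite[Section 4]{F};
see \cite{Fdbar} for a closely related result. Formula \eqref{eq:extension}
is used for embeddings in \cite[proof of Theorem 3.1]{FS}, following Greene
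and Krantz \cite{GK}. Weighting a $\dibar$-problem by high powers of
holomorphic functions, as in Lemma \ref{lem:Runge}, is a classical method.

Since $X$ is open, it carries a smooth vector field $\xi$ without zeros. Set
\[
	D_bu=du(\xi)+\imath\,du(J_b\xi),\qquad \imath=\sqrt{-1}.
\]
In a $J_b$-holomorphic chart $z$ we have
$D_b=2\,\overline{dz(\xi)}\,\di/\di\bar z$, and the coefficient is a nowhere
vanishing function of class $\Cscr^{(k,\alpha)}$. Thus $D_b$ is a derivation
whose kernel consists of the $J_b$-holomorphic functions.

Fix an open set $\Omega\Subset X$ and put
\[
	\Ascr=\Oscr^l(B\times\Omega,\C).
\]
Choose a smoothly bounded compact domain $M\subset X$ and a smooth function
$\sigma$ on $X$, with support in $\mathring M$, which equals $1$ on $\Omega$.
Let $E$ be the Banach space of $\Cscr^{(k,\alpha)}$ functions on $X$ with
support in $M$.

\begin{lemma}\label{lem:T}
There are bounded linear operators $T_b:E\to\Cscr^{(k+1,\alpha)}(M)$, of
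class $\Cscr^l$ in $b\in B$ with respect to the operator norm, such that
\begin{equation}\label{eq:T}
	D_bT_b\,\omega=\omega\ \text{ on $\Omega$ for all $\omega\in E$.}
\end{equation}
\end{lemma}

\begin{proof}
Fix $b_0\in B$, give $X$ the structure $J_{b_0}$, and take an open set
$\Omega'$ with $M\subset\Omega'\Subset X$. For $\omega\in E$, the equation
$D_{b_0}u=\omega$ has local $\Cscr^{(k+1,\alpha)}$ solutions by (A), and
hence a solution on $X$ since $H^1(X,\Oscr)=0$. Restrict it to $\Omega'$ and
subtract its orthogonal projection onto the closed subspace of holomorphic
functions in $L^2(\Omega')$. This gives the unique solution $T^0\omega$ in
the Fr\'echet space
$L^2(\Omega')\cap\Cscr^{(k+1,\alpha)}_{\rm loc}(\Omega')$ which is orthogonal
to that subspace. By uniqueness, $T^0$ is linear and has closed graph. It
therefore defines a bounded operator $E\to\Cscr^{(k+1,\alpha)}(M)$.

The operators $R_b=\sigma(D_b-D_{b_0})T^0:E\to E$ are of class $\Cscr^l$ in
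$b$, with $R_{b_0}=0$, and $D_bT^0\omega=(\Id+R_b)\omega$ on $\Omega$. Hence
$T_b=T^0(\Id+R_b)^{-1}$ satisfies \eqref{eq:T} for $b$ near $b_0$. Since
\eqref{eq:T} is preserved by convex combinations, a partition of unity on $B$
finishes the proof.
\end{proof}

It follows that for every $J_{b_0}$-holomorphic function $u$ on $X$, the
formula
\begin{equation}\label{eq:extension}
	h_b=u-T_b(\sigma D_bu),\qquad b\in B,
\end{equation}
defines a function $h\in\Ascr$ of class $\Cscr^{l,(k+1,\alpha)}$ with
$h_{b_0}=u|_\Omega$. We call $h$ the {\em extension} of $u$. As $\Ascr$ also
contains the cutoff functions on $B$, it separates the points of
$B\times\Omega$.

\begin{lemma}\label{lem:regularity}
For any open set $U\subset B\times X$, all maps in $\Oscr^l(U,Y)$ are of
class $\Cscr^{l,(k+1,\alpha)}$, and the $\Cscr^{l,0}$ and
$\Cscr^{l,(k+1,\alpha)}$ topologies on $\Oscr^l(U,Y)$ coincide.
\end{lemma}

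\begin{proof}
The assertions are local, so we may take $Y=\C$ and work near a point
$(b_0,x_0)\in U$, with $\Omega$ chosen to contain $x_0$. Let $w$ be the
extension of a $J_{b_0}$-holomorphic function with nonzero differential at
$x_0$. As $w_b$ is continuous in $b$ in the $\Cscr^1$ norm, there is a
neighbourhood $B_0\times\Delta\subset U$ of $(b_0,x_0)$, with $\Delta$ a
closed disc, such that $w_b:\Delta\to\C$ is an embedding for all $b\in B_0$.
Let $\Delta'\subset\mathring\Delta$ be a smaller closed disc around $x_0$.
For $f\in\Oscr^l(U,\C)$, Cauchy's formula in the coordinate $w_b$ reads
\[
	f_b(x)=\frac1{2\pi\imath}\int_{\zeta\in\di\Delta}
	\frac{f_b(\zeta)\,dw_b(\zeta)}{w_b(\zeta)-w_b(x)},
	\qquad b\in B_0,\ x\in\Delta'.
\]
The denominator is a $\Cscr^l$ function of $b$ with values in the invertible
elements of the Banach algebra
$\Cscr(\di\Delta,\Cscr^{(k+1,\alpha)}(\Delta'))$, and hence so is its
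reciprocal. Thus the integral is a $\Cscr^l$ family of bounded linear
operators $\Cscr(\di\Delta)\to\Cscr^{(k+1,\alpha)}(\Delta')$, independent of
$f$, applied to $f_b|_{\di\Delta}$. Both assertions follow.
\end{proof}

\begin{lemma}\label{lem:Runge}
If $K\subset B\times\Omega$ is a compact Runge set and $u\in\Oscr^l(K,\C)$,
then there is a sequence $u^\nu\in\Ascr$ with $\|u^\nu-u\|_K\to0$.
\end{lemma}

\begin{proof}
We apply $D$ and $T$ fibrewise. For cutoff functions on $B\times X$ we use
finite sums of products of $\Cscr^l$ functions on $B$ and smooth functions on
$X$. Take such a function $\chi$ which equals $1$ near $K$ and has compact
support in the intersection of $B\times\Omega$ with the domain of $u$. By
Lemma \ref{lem:regularity}, $\omega=D(\chi u)=uD\chi$ is of class
$\Cscr^{l,(k,\alpha)}$. Its support is compact and disjoint from $K$.

Given $(b,x)\in\supp\omega$, use (B) to find a $J_b$-holomorphic function on
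$X$ with modulus $<1$ on $K_b$ and $>1$ at $x$. Multiply its extension by a
cutoff function on $B$ which equals $1$ at $b$ and has small support. This
gives $h\in\Ascr$ with $|h|<1$ on $K$ and $|h(b,x)|>1$. By compactness and a
partition of unity, $\omega$ is a finite sum of functions $\omega_i$ of class
$\Cscr^{l,(k,\alpha)}$ with compact support in $\{|h_i|>1\}$, where
$h_i\in\Ascr$ and $|h_i|<1$ on $K$. Set
\[
	u^\nu=\chi u-\sum_i (h_i)^{\nu}\,T\big((h_i)^{-\nu}\omega_i\big),
	\qquad \nu=1,2,\ldots.
\]
On $B\times\Omega$ we have $Du^\nu=\omega-\sum_i\omega_i=0$, so
$u^\nu\in\Ascr$. As $\nu\to\infty$, we have $\|(h_i)^\nu\|_K\to0$. Also,
$(h_i)^{-\nu}\to0$ on $\{|h_i|>1\}$ in the $\Cscr^{l,0}$ topology, and hence
in the $\Cscr^{l,(k+1,\alpha)}$ topology by Lemma \ref{lem:regularity}. Lemma
\ref{lem:T} now gives $\|T((h_i)^{-\nu}\omega_i)\|_K\to0$, and so
$\|u^\nu-u\|_K\to0$.
\end{proof}

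\section{Polynomial hulls and Stein neighbourhoods}\label{sec:Stein}

In this section, $K\subset B\times\Omega$ is a compact Runge set and $Y$ is
any complex manifold. The polynomial hull of a compact set $C\subset\C^n$ is
denoted by $\wh C$. A coordinate projection maps $\wh C$ into the hull of the
image of $C$. Hence, the conclusion of the next lemma persists when further
components are appended to $H$.

\begin{lemma}\label{lem:hull}
Let $\phi\in\Oscr^l(K,\C^n)$, and let $O\subset\C^n$ be an open set
containing $\phi(K)$. Then there is a map $H\in\Ascr^N$, for some $N$, such
that the polynomial hull of $(\phi,H)(K)$ lies in $O\times\C^N$.
\end{lemma}

\begin{proof}
Fix $a\in\C^n\setminus\phi(K)$. For $b\in\pi(K)$, the components of
$\phi_b-a$ have no common zero near $K_b$. By (B) and (C), there is a
$J_b$-holomorphic map $v$ from a neighbourhood of $K_b$ to $\C^n$ with
$(\phi_b-a)\cdot v=1$, where $z\cdot w=\sum_i z_iw_i$. Approximate $v$ on
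$K_b$ by a $J_b$-holomorphic map on $X$, and let $h\in\Ascr^n$ be the
extension of the latter. Then
\begin{equation}\label{eq:Bezout}
	|1-(\phi-a)\cdot h|\le 1/2
\end{equation}
on the part of $K$ over a neighbourhood of $b$. This condition is convex in
$h$, so a partition of unity on $B$ gives $h^a\in\Ascr^n$ satisfying
\eqref{eq:Bezout} on all of $K$. The inequality $|1-(z-a)\cdot w|\le1/2$ then
holds on the hull of $(\phi,h^a)(K)$. The projection of this hull to the
$z$-space is therefore a compact set $C_a$ not containing $a$. Since
$\bigcap_aC_a\subset\phi(K)\subset O$, some finite intersection
$C_{a_1}\cap\cdots\cap C_{a_\nu}$ lies in $O$. Take
$H=(h^{a_1},\ldots,h^{a_\nu})$.
\end{proof}

Suppose that $W\subset\C^n\times Y$ is an open Stein set. By (C), there are a
holomorphic embedding $\theta:W\to\C^m$ and a holomorphic retraction $\rho$
from an open set $O\subset\C^m$ onto $\theta(W)$. Let $g:O\to Y$ be the
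$Y$-component of $\theta^{-1}\circ\rho$. Then
\begin{equation}\label{eq:g}
	g(\theta(z,y))=y\quad\text{for all }(z,y)\in W.
\end{equation}
Wherever a map $(\phi,f)$ takes values in $W$, we thus have $f=g\circ u$ with
$u=\theta\circ(\phi,f)$. So the next result provides the factorisation
described in the introduction.

\begin{proposition}\label{prop:Stein}
For every $f\in\Oscr^l(K,Y)$ there is a map $\phi\in\Oscr^l(K,\C^n)$, for
some $n$, such that $(\phi,f)(K)$ is contained in an open Stein subset of
$\C^n\times Y$.
\end{proposition}

\begin{proof}
Let $f\in\Oscr^l(U,Y)$, where $K\subset U\subset B\times\Omega$. Given
$b\in\pi(K)$, let $e\in\Ascr^\nu$ be the extension of a proper holomorphic
embedding $(X,J_b)\to\C^\nu$. Then $(e_b,f_b)(U_b)$ is a locally closed
complex submanifold of $\C^\nu\times Y$ biholomorphic to $(U_b,J_b)$. It is
Stein by (B), so it has an open Stein neighbourhood by (D). The map $(e,f)$
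sends the part of $K$ over a neighbourhood of $b$ into this Stein set. By
\eqref{eq:g} and compactness, we obtain finitely many open sets
$B_j\subset B$ covering $\pi(K)$, open sets $U_j\subset U$ containing
$K\cap\pi^{-1}(B_j)$, and factorisations
\[
	f=g_j\circ u_j\ \text{ on }U_j,\qquad u_j\in\Oscr^l(U_j,O_j),
\]
where $O_j\subset\C^{m_j}$ is open and $g_j:O_j\to Y$ is holomorphic.

Choose cutoff functions $\chi_j,\psi_j$ with support in $B_j$ such that
$\sum_j\chi_j=1$ on $\pi(K)$ and $\psi_j=1$ on $\supp\chi_j$. Extend
$\psi_ju_j$ by zero over $B\setminus\supp\psi_j$, and consider the map
\[
	\phi'=(\chi_j,\ \psi_j,\ \psi_ju_j)_j\in\Oscr^l(K,\C^{n'}),
	\qquad n'=\textstyle\sum_j(m_j+2).
\]
Denote the corresponding coordinates on $\C^{n'}$ by $z=(s_j,t_j,w_j)_j$, and
define
\begin{align*}
	O' &= \{z\in\C^{n'}:\ \text{for each $j$, $t_j\ne1$ or $w_j\in O_j$}\},\\
	\Gamma_j &= \{(z,y)\in O'\times Y:\ t_j=1,\ y=g_j(w_j)\},\\
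	\Sigma &= \{(z,y)\in O'\times Y:\ \textstyle\sum_j s_j=1,
	\text{ and for each $j$, $s_j=0$ or $(z,y)\in\Gamma_j$}\}.
\end{align*}
The set $O'$ is open. We have $(\phi',f)(K)\subset\Sigma$: at a point of $K$
where $\psi_j=1$ we have $\psi_ju_j=u_j\in O_j$ and $f=g_j\circ u_j$, while
at a point where $\psi_j\ne1$ we have $\chi_j=0$.

The set $\Gamma_j$ is the graph of a holomorphic map on the closed
submanifold $O'\cap\{t_j=1\}$ of $O'$. Hence $\Sigma$, being obtained from
closed complex subvarieties by finite unions and intersections, is a closed
complex subvariety of $O'\times Y$. Moreover, the projection $\Sigma\to O'$
is a closed holomorphic embedding. Indeed, this can be checked over the open
sets $\{s_j\ne0\}$ and $\{\sum_js_j\ne1\}$, which cover $O'$. Over
$\{s_j\ne0\}$ the set $\Sigma$ is a closed subvariety of the graph
$\Gamma_j$, and over $\{\sum_js_j\ne1\}$ it is empty.

By Lemma \ref{lem:hull} and (C), there are a map $H\in\Ascr^N$ and an open
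Stein set $V\subset O'\times\C^N$ containing $(\phi',H)(K)$. Put
$\phi=(\phi',H)$. The closed subvariety
\[
	\{(z,z',y)\in V\times Y:\ (z,y)\in\Sigma\}
\]
of $V\times Y$ contains $(\phi,f)(K)$. It projects isomorphically onto a
closed subvariety of $V$, so it is Stein. By (D) it has an open Stein
neighbourhood.
\end{proof}

\section{The Oka principle for maps to Oka manifolds}\label{sec:Oka}

We now assume that $Y$ is an Oka manifold. The next proposition solves the
problem on a compact part of the family by one application of (E). Theorem
\ref{th:Oka} then follows by exhaustion.

\begin{proposition}\label{prop:step}
Let $K\subset S$ be compact Runge sets in $B\times X$, and let
$f:B\times X\to Y$ be a continuous map with $f\in\Oscr^l(K,Y)$. For every
number $\epsilon>0$ there is a homotopy $h_t:B\times X\to Y$ $(t\in I)$ with
the following properties.
\begin{enumerate}[\rm (a)]
\item $h_0=f$ and $h_1\in\Oscr^l(S,Y)$.
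\item On a neighbourhood of $K$ independent of $t$, the maps $h_t$ are
$\Jscr$-holomorphic, and $h$ is of class $\Cscr^{l,0}$ with $(t,b)$ as the
parameter.
\item $\|h-f\|_{I\times K}<\epsilon$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $\Omega\Subset X$ with $S\subset B\times\Omega$. Proposition
\ref{prop:Stein} gives a map $\phi$ and an open Stein set
$W\supset(\phi,f)(K)$. Take $\theta:W\to O\subset\C^m$ and $g:O\to Y$ as in
\eqref{eq:g}, and put $u=\theta\circ(\phi,f)$, so that $f=g\circ u$ near $K$.
These objects remain fixed, while all later choices depend on a small number
$\delta>0$. (If $K$ is empty, omit everything that refers to $K$ and take
$q=p$ below.)

\smallskip\noindent
{\em Step 1: Passing to a Stein domain in $\C^N$.}
By Lemma \ref{lem:Runge}, there is $H'\in\Ascr^m$ so close to $u$ that
$H'(K)\subset O$ and
\begin{equation}\label{eq:H}
	\|g\circ H'-f\|_K<\delta.
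\end{equation}
Since $\Ascr$ separates points, the Stone--Weierstrass theorem gives a map
$H=(H',H'')\in\Ascr^N$ and a real polynomial map $p:\C^N=\R^{2N}\to\R^d$ with
$|p\circ H-f|<\delta$ on $S$. Regarding $g$ also as a map on
$O\times\C^{N-m}$, we have
\begin{align*}
	H(K)&\subset O_K:=\{z\in O\times\C^{N-m}:|g(z)-p(z)|<2\delta\},\\
	H(S)&\subset O_S:=\{z\in\C^N:\dist(p(z),f(S))<\delta\}.
\end{align*}
Apply Lemma \ref{lem:hull} to both inclusions and append the resulting
functions to $H$, letting $g$ and $p$ be independent of the new variables.
With the same notation, we now have $\wh{H(K)}\subset O_K$ and
$\wh{H(S)}\subset O_S$. By (C), there are an open Stein set $V$ with
$\wh{H(S)}\subset V\subset O_S$ and a compact polynomially convex
neighbourhood $C\subset V\cap O_K$ of $\wh{H(K)}$. Take a continuous function
$\lambda:V\to I$ with compact support in $V\cap O_K$ which equals $1$ near
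$C$, and set
\[
	q=p+\lambda(g-p):V\to\R^d.
\]
Then $q(V)$ lies within distance $3\delta$ of the compact set
$f(S)\subset Y$, and $|q\circ H-f|<3\delta$ on $S$. For small $\delta$, the
map $G_0=r\circ q:V\to Y$ is thus defined and continuous. Near $C$ it equals
the holomorphic map $g$.

\smallskip\noindent
{\em Step 2: Applying the Oka principle.}
The set $C$ is $\Oscr(V)$-convex, so (E) gives a homotopy $G_t:V\to Y$ from
$G_0$ to a holomorphic map $G_1$. Put
\[
	F=G_1\circ H\in\Oscr^l(S,Y).
\]
If the approximation on $C$ is close enough, then \eqref{eq:H} gives
$|G_t\circ H-f|<\delta$ on $K$ for all $t$. As $H(K)\subset\mathring C$, the
Cauchy estimates and the chain rule also give $\|F-f\|_K<\delta$. The
homotopy $r((1-t)f+t\,q\circ H)$, followed by $G_t\circ H$, is a homotopy
$\kappa_t$ from $f$ to $F$ on an open neighbourhood $U_S$ of $S$. It
satisfies $|\kappa_t-f|<2\delta$ on $K$.

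\smallskip\noindent
{\em Step 3: Correcting the homotopy near $K$.}
For small $\delta$, the formula
\[
	\gamma_t=g\big((1-t)u+t\,\theta\circ(\phi,F)\big),\qquad t\in I,
\]
defines a homotopy on a neighbourhood of $K$ with the regularity required in
(b). By \eqref{eq:g} we have $\gamma_0=f$ and $\gamma_1=F$. Since $\phi$,
$\theta$, and $g$ do not depend on $\delta$ and $\|F-f\|_K<\delta$, the chain
rule shows that $\|\gamma-f\|_{I\times K}\to0$ as $\delta\to0$.

Fix $\delta$ so small that $\|\gamma-f\|_{I\times K}<\epsilon$ and that, at
all points of $K$ and for all $t\in I$, the segment from $\kappa_t$ to
$\gamma_t$ lies in the domain of $r$. The latter condition then holds on an
open neighbourhood $U_K\subset U_S$ of $K$. Take a continuous function
$\beta:U_S\to I$ with compact support in $U_K$ which equals $1$ near $K$.
Then
\[
	\tilde h_t=r\big(\kappa_t+\beta(\gamma_t-\kappa_t)\big)
\]
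is a homotopy from $f$ to $F$ on $U_S$ which equals $\gamma_t$ near $K$.
Finally, take a continuous function $\tau:B\times X\to I$ with compact
support in $U_S$ which equals $1$ near $S$. Define
$h_t(b,x)=\tilde h_{t\tau(b,x)}(b,x)$ on $U_S$ and $h_t=f$ elsewhere. This
homotopy satisfies (a)--(c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Oka}]
The regularity of $f|_U$ is given by Lemma \ref{lem:regularity}.

We first enlarge $K$. By (B), the properness of $\pi|_K$, and the
paracompactness of $B$, there are a locally finite open cover $\{B_i\}$ of
$B$ and compact Runge sets $C_i\subset X$ such that
$K_b\subset\mathring C_i$ and $C_i\subset U_b$ for all $b\in\overline B_i$.
The closed set
\[
	K^0=(B\times X)\setminus\bigcup_i B_i\times(X\setminus C_i)
\]
has the fibres $K^0_b=\bigcap_{i:\,b\in B_i}C_i$, so it is Runge and
contained in $U$. Its interior $U'$ contains $K$, because the closed set
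$\bigcup_i\overline B_i\times(X\setminus\mathring C_i)$ does not meet $K$.

It suffices to find, for any continuous function $\epsilon_0:B\to(0,1]$, a
homotopy satisfying (i) and (v) such that $f_1\in\Oscr^l(B\times X,Y)$ and
\begin{equation}\label{eq:goal}
	f_t\in\Oscr^l(U',Y),\qquad
	|f_t-f|_l\le\epsilon_0\circ\pi\ \text{ on }U'\qquad(t\in I).
\end{equation}
Indeed, (ii) and (iv) then follow from Lemma \ref{lem:regularity}. For (iii),
cover $K$ by compact subsets having neighbourhoods in $U'$ whose projections
to $B$ form a locally finite family. By the same lemma, the estimates in
(iii) hold on each of these compact sets as soon as $|f_t-f|_l$ is smaller
than a suitable positive constant on its neighbourhood. By local finiteness,
one function $\epsilon_0$ ensures all these bounds.

Exhaust $B$ by compact sets $P_j\subset\mathring P_{j+1}$ and $X$ by compact
Runge sets $L_j\subset\mathring L_{j+1}$ $(j\ge1)$ such that
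$K^0_b\subset L_j$ for all $b\in P_{j+1}$. The sets
\[
	K^j=K^0\cup(P_j\times L_j),\qquad j\ge1,
\]
are Runge and increasing, and their interiors cover $B\times X$. Starting
from $f^0=f$, we construct continuous maps $f^j:B\times X\to Y$ and
homotopies $f^j_t$ from $f^{j-1}$ to $f^j$ with the following properties for
$j\ge1$ and $t\in I$.
\begin{enumerate}[\rm (1)]
\item $f^j_t\in\Oscr^l(K^{j-1},Y)$, and
$|f^j_t-f^{j-1}|_l\le2^{-j}\epsilon_0\circ\pi$ on $K^{j-1}$.
\item $f^j_t=f^{j-1}$ over a neighbourhood of $Q$.
\item $f^j\in\Oscr^l(U^j,Y)$ for an open set $U^j\supset K^j\cup(Q\times X)$.
\end{enumerate}
Condition (3) holds for $j=0$ with $U^0=U$. Suppose that $f^{j-1}$ has been
found. The set $B'=\{b\in B:L_j\subset U^{j-1}_b\}$ is open and contains $Q$.
Choose a cutoff function $\eta$ on $B$ with support in
$\mathring P_{j+1}\setminus Q$ which equals $1$ near the compact set
$P_j\setminus B'$. Then $R=P_j\cap\supp(1-\eta)$ is a compact subset of $B'$.
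Apply Proposition \ref{prop:step} to $f^{j-1}$ and the compact Runge sets
\[
	K'=\big(K^{j-1}\cap\pi^{-1}(P_{j+1})\big)\cup(R\times L_j)
	\ \subset\ S=P_{j+1}\times L_j,
\]
noting that $K'\subset U^{j-1}$. With $h_t$ the resulting homotopy, set
\[
	f^j_t(b,x)=h_{t\eta(b)}(b,x),\qquad f^j=f^j_1.
\]
Over $B\setminus\supp\eta$ we have $f^j_t=f^{j-1}$, which gives (2). The rest
of $K^{j-1}$ lies in $K'$. We have $f^j_t\in\Oscr^l(K',Y)$ and, by the chain
rule,
\[
	\|f^j_t-f^{j-1}\|_{K'}\le c\,\|h-f^{j-1}\|_{I\times K'}
\]
with a constant $c$ depending only on $\eta$ and $l$. Since $\eta$ was chosen
before $h$, we can arrange that (1) holds. To prove (3), it remains to
consider the points of $P_j\times L_j$. Those over $R$ lie in $K'$. Near the
others we have $\eta=1$, so $f^j$ agrees there with $h_1\in\Oscr^l(S,Y)$.
This completes the induction.

Define $f_t$ for $0\le t<1$ by running through the $j$-th homotopy on the
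interval $[1-2^{1-j},1-2^{-j}]$. On the interior of any $K^j$, condition (1)
shows that $f_t$ belongs to $\Oscr^l$ for $t\ge1-2^{-j}$ and converges
uniformly as $t\to1$, together with its derivatives in $b$ up to order $l$.
Since $Y$ is closed in $\R^d$, the limit is a map
$f_1\in\Oscr^l(B\times X,Y)$, and the homotopy is continuous on
$I\times B\times X$. Summing the estimates in (1) gives \eqref{eq:goal}, and
(2) gives (v).
\end{proof}

\end{document}
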